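\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\divp}[1]{\mathcal{D}_{#1}}
\newcommand{\divn}{\divp{[n]}}
\newcommand{\pdim}[1]{\dim\mathopen{}\big(#1\big)\mathclose{}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A short proof of tight bounds for the dimension of divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimension of a poset is the least number of linear orders
whose product contains a copy of it.
Lewis and Souza determined the dimension of the divisibility order
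on $\{1,\dotsc,n\}$ up to a factor of order $\log\log n$.
We give a short, self-contained proof of their theorem.
It also closes the gap: the dimension is
$\Theta\big((\log n/\log\log n)^2\big)$.

With one further lemma, the same construction gives the order of growth
of the largest dimension of divisibility on $(\alpha n,n]$ as $\alpha\to0$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{dimension} $\pdim{P}$ of a poset $P$,
defined by Dushnik and Miller~\cite{dm},
is the least $d$ for which some product of $d$ linear orders
contains a copy of $P$.
Given $S\subseteq\N$, let $\divp{S}$ be the set $S$ ordered by divisibility,
and let $[n]=\{1,\dotsc,n\}$.
The main theorem of Lewis and Souza~\cite{ls} states that
\begin{equation}
\label{eq:ls}
  \big(\tfrac1{16}-o(1)\big)\frac{(\log n)^2}{(\log\log n)^2}
  \leq \pdim{\divn}
  \leq \big(4+o(1)\big)\frac{(\log n)^2}{\log\log n},
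\end{equation}
where logarithms without a base are natural.
The purpose of this note is to give a simpler proof of~\eqref{eq:ls}.
The proof yields a stronger upper bound at no extra cost,
and so answers \cite[Question~7.1]{ls},
which asks for the true order of growth.

\begin{theorem}
\label{thm:main}
As $n\to\infty$,
\begin{equation*}
  \big(\tfrac1{16}-o(1)\big)\frac{(\log n)^2}{(\log\log n)^2}
  \leq \pdim{\divn}
  \leq \big(1+o(1)\big)\frac{(\log n)^2}{(\log\log n)^2}.
\end{equation*}
Moreover, $\pdim{\divn}\leq q^2$ whenever $q$ is a prime with $q^q>n$.
\end{theorem}

The earlier proofs of the upper bound cut the primes into ranges by size.
Lewis and Souza use roughly $\log\log n$ ranges,
and apply a probabilistic bound of F\"uredi and Kahn~\cite{fk}
on all but the lowest.
The simplest earlier proof that we know of is due to
Souza and Versteegen~\cite[Corollary~6.4]{sv}.
It gives each small prime its own coordinate
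and treats the large primes with random permutations,
and it replaces the $4$ in~\eqref{eq:ls} by $1$.
By inserting a sequence of intermediate ranges,
each with its own cover-free family,
they also obtained the best previous bound,
which exceeds ours by a factor of order $\log\log\log n$.

Our proof uses no ranges and no randomness.
We read the base-$q$ digits of each prime as a polynomial over $\F_q$,
and take one coordinate for each point of $\F_q^2$.
Graphs of polynomials are a classical source of cover-free families,
going back to Kautz and Singleton~\cite{ks}
and to Erd\H{o}s, Frankl and F\"uredi~\cite{eff},
and these are the families used in~\cite{sv}.
Lexicographic coordinates are also standard, and appear in both \cite{ls} and~\cite{sv}.
What is new is to let the degree grow with the prime,
and to put the larger primes first in every coordinate.
A prime then only has to be separated from \emph{larger} primes $r$,
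and each of these costs at most $\log_q r$.
Over the prime factors of a number in $[n]$,
the costs add up to at most $\log_q n$.

For the lower bound, both \cite{ls} and~\cite{sv} embed a suborder of the hypercube
and quote a theorem of Dushnik~\cite{dushnik}.
We instead run the pigeonhole argument behind that theorem
(see also~\cite{trotter}) directly on the primes.
This takes one paragraph, and we claim no new idea there.

The construction also applies to the integers in $(\alpha n,n]$.
Lewis and Souza showed that $\pdim{\divp{(\alpha n,n]}}$ is bounded in terms of $\alpha$,
and asked how its supremum over $n$ grows \cite[Problem~7.4]{ls}.
With $\kappa=1/\alpha$, they gave a lower bound of order $(\log\kappa/\log\log\kappa)^2$,
and Haiman~\cite{haiman} proved an upper bound of order
$(\log\kappa)^3/(\log\log\kappa)^2$.
We show that the lower bound has the right order.

\begin{theorem}
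\label{thm:alpha}
As $\alpha\to0$,
\begin{equation*}
  \sup_{n\in\N}\pdim{\divp{(\alpha n,n]}}
  =\Theta\bigg(\frac{(\log(1/\alpha))^2}{(\log\log(1/\alpha))^2}\bigg).
\end{equation*}
\end{theorem}

The proof of Theorem~\ref{thm:main} is complete by the end of Section~\ref{sec:divn},
and Theorem~\ref{thm:alpha} is proved in Section~\ref{sec:alpha}.
The only result we quote is the prime number theorem,
in the form $p_k=(1+o(1))k\log k$, where $p_k$ is the $k$th prime.

\section{Dimension of posets}
\label{sec:dimension}

Let $S\subseteq\N$ be finite.
A map $\varphi$ from $S$ to a linear order is \emph{monotone}
if $a\mid b$ implies $\varphi(a)\leq\varphi(b)$.
By definition, $\pdim{\divp{S}}\leq d$ if and only if
there are monotone maps $\varphi_1,\dotsc,\varphi_d$ such that, for all $a,b\in S$,
\begin{equation}
\label{eq:embed}
  a\nmid b \quad\Longrightarrow\quad
  \varphi_i(a)>\varphi_i(b)\ \text{ for some } i\in[d].
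\end{equation}

Let $v_p(a)$ be the exponent of the prime $p$ in $a$.
For a finite set $C$ of primes, let $\lambda_C(a)$ be the sequence
of exponents $v_p(a)$, $p\in C$,
listed from the largest prime to the smallest.
We always order sequences lexicographically,
that is, by the first entry in which they differ.
This is a linear order, and $\lambda_C$ is monotone.

\section{Partitions of the primes}
\label{sec:partitions}

Fix $n$ and a prime $q$.
To a prime $p$ with base-$q$ expansion $p=\sum_j c_jq^j$
we attach the polynomial $f_p=\sum_j c_jX^j\in\F_q[X]$.
Distinct primes have distinct polynomials, and $\deg f_p\leq\log_q p$.
For $x,y\in\F_q$, define the \emph{class}
\begin{equation*}
  C_{x,y}=\{p\leq n : p\text{ is prime and } f_p(x)=y\}.
\end{equation*}
For each $x$, the $q$ classes $C_{x,y}$, some of which may be empty,
partition the primes in $[n]$.

\begin{lemma}
\label{lem:separate}
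Let $p\leq n$ be a prime and let $R$ be a set of primes in $(p,n]$ with product $m$.
For all but at most $\log_q m$ values of $x\in\F_q$,
the class $C_{x,y}$ that contains $p$ is disjoint from $R$.
\end{lemma}
\begin{proof}
The class contains $r\in R$ exactly when $x$ is a root of $f_r-f_p$.
Since $r>p$, this is a nonzero polynomial of degree at most $\log_q r$.
Hence at most $\sum_{r\in R}\log_q r=\log_q m$ values of $x$ fail.
\end{proof}

\section{The dimension of divisibility on \texorpdfstring{$[n]$}{[n]}}
\label{sec:divn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the lower bound.
Let $n\geq2$ and $d=\pdim{\divn}$,
and take monotone maps $\varphi_1,\dotsc,\varphi_d$ satisfying~\eqref{eq:embed}.
We claim that
\begin{equation}
\label{eq:lower}
  n<p_{2d}^{2\sqrt d}.
\end{equation}
Suppose not.
For each $i\in[d]$, choose $r_i$ maximising $\varphi_i$ among the first $2d$ primes.
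At least $d$ of these primes are never chosen;
let $T$ consist of $\lceil\sqrt d\,\rceil$ unchosen ones.
For each $i$, choose $s_i$ maximising $\varphi_i$ on $T$.
By pigeonhole, there is $p\in T$ such that $s_i=p$ for at most $\sqrt d$ indices $i$.
Let $b$ be the product of the primes in the set
\begin{equation*}
  \big(T\setminus\{p\}\big)\cup\{r_i : s_i=p\}.
\end{equation*}
This set omits $p$ and has at most $2\sqrt d$ elements, so $p\nmid b$ and $b\leq n$.
But for every $i$, one of $r_i$ and $s_i$ divides $b$,
and therefore $\varphi_i(p)\leq\varphi_i(b)$.
This contradicts~\eqref{eq:embed} and proves~\eqref{eq:lower}.

We may assume that $d\leq(\log n)^2$, so that $\log p_{2d}\leq(2+o(1))\log\log n$.
Then~\eqref{eq:lower} gives $\log n\leq(4+o(1))\sqrt d\,\log\log n$,
which is the lower bound.

For the upper bound, let $q$ be a prime with $q^q>n$.
We show that the $q^2$ monotone maps $\lambda_{C_{x,y}}$ satisfy~\eqref{eq:embed}.
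Given $a,b\in[n]$ with $a\nmid b$, choose a prime $p$ with $v_p(a)>v_p(b)$,
and let $R$ be the set of prime factors of $b$ that exceed $p$.
Their product is at most $b<q^q$,
so by Lemma~\ref{lem:separate} some class $C$ contains $p$ and is disjoint from $R$.
The entries of $\lambda_C(b)$ that precede $v_p(b)$ are then all zero,
and so $\lambda_C(a)>\lambda_C(b)$.
Thus $\pdim{\divn}\leq q^2$.

Finally, the solution of $z^z=n$ is $z=(1+o(1))\log n/\log\log n$.
Since $p_{k+1}/p_k\to1$, the least prime $q>z$ is $(1+o(1))z$.
\end{proof}

If one only wants~\eqref{eq:ls}, then residue classes can replace the polynomials.
Indeed, with $p$ and $R$ as above, $\prod_{r\in R}(r-p)$ lies in $[n]$.
By the prime number theorem, the primes up to some $u=(1+o(1))\log n$
have product greater than $n$, so one of them, say $\ell$, does not divide this number.
The residue class of $p$ modulo $\ell$ is then disjoint from $R$,
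and the number of classes needed is
$\sum_{\ell\leq u,\ \ell\text{ prime}}\ell\leq(1+o(1))(\log n)^2/\log\log n$.

\section{The dimension of divisibility on \texorpdfstring{$(\alpha n,n]$}{(an,n]}}
\label{sec:alpha}

For Theorem~\ref{thm:alpha} we need $q$ to be independent of $n$,
so we have to use the bound $b/a<1/\alpha$ in place of $b\leq n$.
Following Brightwell, Kierstead, Kostochka and Trotter~\cite{bkkt}
and Haiman~\cite{haiman}, we arrange that every class on which $a$ and $b$ differ
either gives~\eqref{eq:embed} or contributes a definite factor to $b/a$.
Haiman does this by rounding to two shifted grids,
and gains a fixed power of the smallest prime in the class.
We use nested grids, in the manner of the one-third trick of harmonic analysis,
and gain a fixed power of the largest prime at which $a$ and $b$ differ.

\begin{lemma}
\label{lem:three}
There are monotone maps $\psi_0,\psi_1,\psi_2$ on $[n]$ with the following property.
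Let $a,b\in[n]$ be distinct, and let $p$ be the largest prime with $v_p(a)\neq v_p(b)$.
If $\psi_j(a)\leq\psi_j(b)$ for $j=0,1,2$,
then $v_p(a)<v_p(b)$ and $b/a\geq p^{1/6}$.
\end{lemma}
\begin{proof}
Let $\psi_2=\lambda_P$, where $P$ is the set of all primes in $[n]$.
For $r\in P$, let $h_r$ be the largest of $1,3,9,\dotsc$ that is at most $\log_2r$.
For $j\in\{0,1\}$, put
\begin{equation*}
  g_{r,j}(a)=\Big\lfloor\frac{\log_2a}{h_r}-\frac j2\Big\rfloor,
\end{equation*}
and form the sequence $\psi_j(a)$ by writing down the two entries
$g_{r,j}(a),\,-v_r(a)$ for each $r\in P$, from the largest prime to the smallest.

Let $a$, $b$ and $p$ be as in the statement.
If $a\mid b$, then $g_{r,j}(a)\leq g_{r,j}(b)$ for all $r$,
with strict inequality at $r=p$ because $\log_2(b/a)\geq\log_2p\geq h_p$.
As the exponents of the primes above $p$ agree, $\psi_j(a)<\psi_j(b)$.
Hence $\psi_0$ and $\psi_1$ are monotone.

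Now assume only that $\psi_j(a)\leq\psi_j(b)$ for $j=0,1,2$.
The case $j=2$ gives $v_p(a)<v_p(b)$.
Suppose that $b/a<p^{1/6}$.
Since $h_p>\frac13\log_2p$, the possibly empty interval $(\log_2a,\log_2b]$
has length less than $h_p/2$,
so it misses the grid $h_p(\Z+j/2)$ for some $j\in\{0,1\}$.
For every $r\geq p$ this grid contains $h_r(\Z+j/2)$,
because $h_r/h_p$ is an odd integer,
and therefore $g_{r,j}(b)\leq g_{r,j}(a)$.
The exponents above $p$ agree and $-v_p(b)<-v_p(a)$,
so $\psi_j(b)<\psi_j(a)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
If $n=\lceil1/\alpha\rceil-1$, then $\divp{(\alpha n,n]}=\divn$,
so the lower bound follows from Theorem~\ref{thm:main}.

For the upper bound, let $q$ be the least prime with $q^q>\alpha^{-24}$,
so that $q=(24+o(1))\log(1/\alpha)/\log\log(1/\alpha)$.
We show that $\pdim{\divp{(\alpha n,n]}}\leq3q^2$ for every $n$.
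Write $a_{x,y}=\prod_{p\in C_{x,y}}p^{v_p(a)}$,
and consider the $3q^2$ monotone maps $a\mapsto\psi_j(a_{x,y})$.
Suppose that $a,b\in(\alpha n,n]$ satisfy
$\psi_j(a_{x,y})\leq\psi_j(b_{x,y})$ for all $j$, $x$ and $y$.
We must prove that $a\mid b$.

Let $E$ be the set of primes $p$ with $v_p(a)\neq v_p(b)$.
Say that $p$ \emph{leads at $x$} if it is the largest element of $E\cap C_{x,y}$ for some $y$.
In that case Lemma~\ref{lem:three} gives
$v_p(a)<v_p(b)$ and $b_{x,y}/a_{x,y}\geq p^{1/6}$.
It is therefore enough to show that every prime in $E$ leads at some $x$.
If $E\cap C_{x,y}$ is empty then $b_{x,y}=a_{x,y}$,
so multiplying over $y$ we find that, for each $x$,
\begin{equation}
\label{eq:leaders}
  \sum_{p\text{ leads at }x}\log_qp
  \leq6\log_q(b/a)<6\log_q(1/\alpha)<q/4.
\end{equation}

List $E$ as $r_1>\dotsb>r_k$ and put $w_i=\log_q(r_1\dotsm r_i)$, with $w_0=0$.
By Lemma~\ref{lem:separate}, $r_i$ leads at no fewer than $q-w_{i-1}$ values of $x$.
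If $w_{i-1}<q/2$, then each of $r_1,\dotsc,r_i$ leads at more than $q/2$ values,
and summing~\eqref{eq:leaders} over $x$ gives $(q/2)w_i<q^2/4$,
that is, $w_i<q/2$.
By induction $w_i<q/2$ for all $i$, and so every prime in $E$ leads somewhere.
\end{proof}

\section{Open questions}
\label{sec:open}

The two bounds in Theorem~\ref{thm:main} differ by a factor of $16$.

\begin{question}
Does $\pdim{\divn}(\log\log n)^2/(\log n)^2$ converge, and if so, to what?
\end{question}

Our coordinates take many values, so they do not directly bound the
\emph{$2$-dimension} $\dim_2$, for which each linear order has only two elements.
Lewis and Souza proved bounds of the same shape as~\eqref{eq:ls} for $\dim_2(\divn)$,
and conjectured that it has the same order as $\pdim{\divn}$ \cite[Conjecture~7.2]{ls}.
By Theorem~\ref{thm:main}, their conjecture amounts to a positive answer to the following.

\begin{question}
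Is $\dim_2(\divn)=O\big((\log n/\log\log n)^2\big)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{bkkt}
G.~R. Brightwell, H.~A. Kierstead, A.~V. Kostochka and W.~T. Trotter,
\emph{The dimension of suborders of the Boolean lattice},
Order \textbf{11} (1994), 127--134.

\bibitem{dushnik}
B.~Dushnik,
\emph{Concerning a certain set of arrangements},
Proc. Amer. Math. Soc. \textbf{1} (1950), 788--796.

\bibitem{dm}
B.~Dushnik and E.~W. Miller,
\emph{Partially ordered sets},
Amer. J. Math. \textbf{63} (1941), 600--610.

\bibitem{eff}
P.~Erd\H{o}s, P.~Frankl and Z.~F\"uredi,
\emph{Families of finite sets in which no set is covered by the union of $r$ others},
Israel J. Math. \textbf{51} (1985), 79--89.

\bibitem{fk}
Z.~F\"uredi and J.~Kahn,
\emph{On the dimensions of ordered sets of bounded degree},
Order \textbf{3} (1986), 15--20.

\bibitem{haiman}
M.~Haiman,
\emph{The dimension of divisibility orders and multiset posets},
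Order \textbf{41} (2024), 693--707.

\bibitem{ks}
W.~H. Kautz and R.~C. Singleton,
\emph{Nonrandom binary superimposed codes},
IEEE Trans. Inform. Theory \textbf{10} (1964), 363--377.

\bibitem{ls}
D.~Lewis and V.~Souza,
\emph{The order dimension of divisibility},
J. Combin. Theory Ser. A \textbf{179} (2021), 105391; arXiv:2001.08549.

\bibitem{sv}
V.~Souza and L.~Versteegen,
\emph{Improved bounds for the dimension of divisibility},
arXiv:2202.04001.

\bibitem{trotter}
W.~T. Trotter,
\emph{Combinatorics and Partially Ordered Sets: Dimension Theory},
Johns Hopkins University Press, Baltimore, 1992.

\end{thebibliography}

\end{document}
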